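\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\gamma}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\pd{\partial}
\def\ul{\underline}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\bf\large Mellin--Barnes formulas and completeness\\ for $D_n$ and boundary Toda wave functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give Mellin--Barnes presentations for the wave functions of the $D_n$ Toda chain and of its two-parameter deformation by a P\"oschl--Teller boundary potential. For this family and for the Morse ($BC_n$) family we prove orthogonality and completeness, with an explicit Sklyanin measure, over the whole semibounded range of couplings. We also find a recursion over the rank and nondegenerate Whittaker vectors of $so(2n)$ in the Gelfand--Tsetlin representation.
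\end{abstract}

\section{Introduction}

Kharchev and Lebedev \cite{KL} wrote the wave functions of the open $GL_n$ Toda chain as Mellin--Barnes integrals, and in \cite{GKL} these integrals were traced to Whittaker vectors in a Gelfand--Tsetlin type representation. Iorgov and Shadura \cite{IS} obtained a Mellin--Barnes formula in type $B_n$. Galiullin, Khoroshkin and Lyachko \cite{GKhL} then derived a recursive one from the Zhelobenko--Stern formulas. For $so(2n)$ they found only degenerate Whittaker vectors, so type $D_n$ was left out. In that type there are Gauss--Givental integrals \cite{GLO2} and their Mellin transforms \cite{KK}, which do not exhibit the Sklyanin measure.

The chains of types $B_n$, $C_n$, $D_n$ are members or limits of two integrable families, with a boundary potential of Morse or of P\"oschl--Teller type \cite{Sk,I,KJC}. Belousov, Derkachov and Khoroshkin \cite{BDK1,BDK2} recently treated the Morse family in the range where the boundary binds no particle. They found Gauss--Givental and Mellin--Barnes formulas, gave a heuristic derivation of orthogonality and completeness, and posed the problem of a recursive Mellin--Barnes formula. For the P\"oschl--Teller family, eigenfunctions were constructed in \cite{OS,DE} as confluent limits of Heckman--Opdam functions. We know of no Mellin--Barnes formula or Plancherel theorem for this family. The Whittaker--Plancherel theorem \cite{STS,W} covers the special couplings that come from root systems.

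Our main result is Theorem \ref{t2}. For the P\"oschl--Teller chain it gives a Mellin--Barnes formula for the joint eigenfunctions of all Hamiltonians. For both families it proves that the eigenfunction transform is unitary, and it includes the couplings at which one particle can be bound to the boundary. The $B_n$ formula of \cite{IS,GKhL} is a limiting case. Theorem \ref{t3} gives the $D_n$ wave function and Theorem \ref{t4} a recursion over the rank. Theorem \ref{t1}, which is independent of the rest, supplies the Whittaker vectors of $so(2n)$ missing in \cite{GKhL}.

The proof of Theorem \ref{t2} starts from a comparison of Gram matrices. By Stade's formula, the Gram matrix of $GL_n$ wave functions in a suitable weighted space equals the value of a Gustafson integral. This yields a unitary operator, whose kernel we then compute. In rank one the idea goes back to Koornwinder \cite{Koo}. Gustafson integrals were linked to separation of variables in \cite{DM} and used to prove completeness for spin chains in \cite{DKM}. The expansion over $GL_n$ wave functions follows \cite{IS,BDK2}.

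Two limitations should be noted. The recursion is proved only for $\Re b>0$, in the notation of Section \ref{s32}, and in the $L^2$ sense. Its kernel contains $2n-1$ integrations, against $n$ in the $B_n$ recursion of \cite{GKhL}.

\medskip\noindent{\bf Notation.} We write $\ul\g$ for the sum of the entries of a tuple $\g$. For a number $r$, the tuple $\g+r$ has all entries shifted by $r$, while $\g+e_j$ has only the $j$th entry shifted by $1$. A sign $\pm$ inside $\Gamma$ means the product over both signs, and $(a)_l=\Gamma(a+l)/\Gamma(a)$.

\section{Whittaker vectors}

\subsection{Gelfand--Tsetlin type representation}

The algebra $so(2n)$, $n\ge2$, is spanned by the elementary skew matrices $I_{jk}$, with $[I_{jk},I_{kl}]=I_{jl}$ for distinct indices. Consider arrays with rows $m_1,\dots,m_{2n-1}$, where $m_{2k-1}$ and $m_{2k}$ have $k$ entries and the top row $m_{2n-1}$ is fixed. For a given $k$ we abbreviate
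\begin{equation}\label{rows}
(\alpha,\eta,\nu,\xi,\beta)=(m_{2k-3},\,m_{2k-2},\,m_{2k-1},\,m_{2k},\,m_{2k+1}).
\end{equation}
By \cite[Proposition 1]{GKhL}, the Zhelobenko--Stern operators
\begin{align}
I_{2k+1,2k}&=-\sum_{j=1}^k\sum_{\ve=\pm1}
\frac{\prod_r(\nu_j+\ve\eta_r+\frac\ve2)\prod_r(\nu_j-\ve\xi_r+\frac\ve2)}
{2\prod_{r\ne j}(\nu_j-\nu_r)(\nu_j+\nu_r+\ve)}\,e^{\ve\pd_{\nu_j}},\label{ZS1}\\
I_{2k+2,2k+1}&=\sum_{j=1}^k\frac1{2\xi_j\prod_{r\ne j}(\xi_j^2-\xi_r^2)}
\bigg(\frac{\prod_r((\xi_j+\frac12)^2-\beta_r^2)}{\xi_j+\frac12}\,e^{\pd_{\xi_j}}\notag\\
&\qquad\qquad+\frac{\prod_r((\xi_j-\frac12)^2-\nu_r^2)}{\xi_j-\frac12}\,e^{-\pd_{\xi_j}}\bigg)
+i\,\frac{\prod_r\nu_r\prod_r\beta_r}{\prod_r(\xi_r^2-\frac14)}\label{ZS2}
\end{align}
define a representation of $so(2n)$ in meromorphic functions of the array. The elements $h_k=-iI_{2k,2k-1}$ span a Cartan subalgebra. For $k<n$ put
\[
E_k=(-1)^k(I_{2k+1,2k}+iI_{2k+1,2k-1}),\qquad E'_k=[E_k,h_{k+1}].
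\]
The simple root vectors are $F_k=\frac12(E_k+E_k')$ for $k<n$ and $F_n=\frac12(E_{n-1}-E'_{n-1})$.

\subsection{Nondegenerate vectors}

Up to signs of the variables, the degenerate vector of \cite{GKhL} is
\[
w^0=\prod_{k=1}^{n-1}e^{(-1)^k\pi i\,\ul m_{2k}/2}
\prod_{r,s}\Gamma\big(\tfrac12+m_{2k,s}+m_{2k-1,r}\big)\prod_{r,s}\Gamma\big(\tfrac12-m_{2k,s}-m_{2k+1,r}\big).
\]
Put $a_j=\frac12-m_{2n-1,j}$ and assume that $a_i\pm a_j\notin\Z$ for $i\ne j$. With $\xi=m_{2n-2}$, and with $i,j,s$ running from $1$ to $n-1$, define
\begin{gather}
f_\zeta(\xi)=\sum_{l\in\Z_{\ge0}^{n-1}}\zeta^{\ul l}\,c_l\,\varphi_l(\xi),\qquad
\varphi_l(\xi)=\prod_{j,s}(a_j+\xi_s)_{l_j}(a_j-\xi_s)_{l_j},\label{fz}\\
c_l=\prod_{i<j}\frac{a_i+l_i-a_j-l_j}{(a_i-a_j)\,(a_i+a_j)_{l_i+l_j}}\;
\prod_j\frac1{(a_j+a_n)_{l_j}\prod_i(1+a_j-a_i)_{l_j}}.\notag
\end{gather}

\begin{theorem}\label{t1}
For $|\zeta|<1$ the series \eqref{fz} converges to a nonzero entire function, and $w=f_\zeta w^0$ is a Whittaker vector of $so(2n)$:
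\[
F_kw=w\quad(k\le n-2),\qquad F_{n-1}w=(1-\zeta)w,\qquad F_nw=\zeta w .
\]
\end{theorem}

The proof is in Appendix \ref{appA}. For $\zeta\neq0$ the character is nondegenerate, and every nondegenerate character is conjugate to it under the Cartan subgroup. The case $\zeta=0$, restricted to $so(2n-1)$, gives the vector of \cite[Theorem 1]{GKhL}.

\section{Toda chains with a boundary}

\subsection{$GL_n$ wave functions}

For $\g\in\C^n$ and $y\in\R^n$, define $\Phi_\g(y)$ by $\Phi_{\g_1}=e^{\g_1y_1}$ and the Givental recursion
\begin{equation}\label{giv}
\Phi_\g(y)=\int_{\R^{n-1}}\exp\Big(\g_n(\ul y-\ul t)-\sum_{k<n}\big(e^{y_k-t_k}+e^{t_k-y_{k+1}}\big)\Big)\Phi_{\g_1,\dots,\g_{n-1}}(t)\,dt .
\end{equation}
This function is entire and symmetric in $\g$. It satisfies $|\Phi_\g|\le\Phi_{\Re\g}$, $\Phi_{\g+r}=e^{r\ul y}\Phi_\g$, and the reflection rule $\Phi_{-\g}(y)=\Phi_\g(-y_n,\dots,-y_1)$. On each plane $L_r=(r+i\R)^n$ we have the positive measure
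\[
ds(\g)=s(\g)\prod_j\frac{d\g_j}{2\pi i},\qquad s(\g)=\frac1{n!}\prod_{j\ne k}\frac1{\Gamma(\g_j-\g_k)} .
\]
We use three known results.

\smallskip
{\it Plancherel theorem} \cite{STS,W,Koz}. The map $g\mapsto\tilde g(\g)=\int g\,\Phi_{-\g}\,dy$ is unitary from $L^2(\R^n,e^{-2r\ul y}dy)$ onto the symmetric functions in $L^2(L_r,ds)$. Its inverse is $F\mapsto\int F\Phi_\g\,ds$.

\smallskip
{\it Baxter operator} \cite{GLO1}. Put $Q_b(y,t)=\exp\big(b(\ul t-\ul y)-\sum_{k\le n}e^{t_k-y_k}-\sum_{k<n}e^{y_k-t_{k+1}}\big)$. If all $\Re(b+\g_j)>0$, then
\begin{equation}\label{bax}
\begin{split}
\int Q_b(y,t)\Phi_\g(t)\,dt&=\prod_j\Gamma(b+\g_j)\,\Phi_\g(y),\\
\int \Phi_{-\g}(y)Q_b(y,t)\,dy&=\prod_j\Gamma(b+\g_j)\,\Phi_{-\g}(t).
\end{split}
\end{equation}

{\it Stade's formulas} \cite{St1,St2}, see also \cite[Section 7]{OSZ}. Let all $\Re(\g_i+\g'_j)>0$, and put $\Gamma(\g;\g')=\prod_{i,j}\Gamma(\g_i+\g_j')$ and $\sigma=\ul\g+\ul\g'$. For $\g'\in\C^n$ and $\g'\in\C^{n-1}$ respectively,
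\begin{equation}\label{st}
\int_{\R^{n-1}}\!\Phi_\g(t,y_n)\Phi_{\g'}(t,y_n)\,dt=e^{\sigma y_n}\frac{\Gamma(\g;\g')}{\Gamma(\sigma)},\qquad
\int_{\R^{n-1}}\!\Phi_\g(t,y_n)\Phi_{\g'}(t)\,dt=e^{\sigma y_n}\Gamma(\g;\g').
\end{equation}
Integrating the first formula over $y_n$, we get for $c>0$
\begin{equation}\label{st2}
\int_{\R^n} e^{-e^{y_n}}\Phi_\g\Phi_{\g'}\,dy=\Gamma(\g;\g'),\qquad
\int_{y_n<0}(1-e^{y_n})^{c-1}\Phi_\g\Phi_{\g'}\,dy=\frac{\Gamma(c)\,\Gamma(\g;\g')}{\Gamma(c+\sigma)} .
\end{equation}
The integrals \eqref{bax}--\eqref{st2} converge absolutely, since $|\Phi_\g|\le\Phi_{\Re\g}$.

Define differential operators by $A_{-1}=0$, $A_0=1$ and
\[
A_k(u)=(u-\pd_{y_k})A_{k-1}(u)+e^{y_{k-1}-y_k}A_{k-2}(u).
\]
The operator $A_k(\g_n)$ multiplies the exponential kernel in \eqref{giv} by $\prod_{j\le k}e^{y_j-t_j}$ for $k<n$, and annihilates it for $k=n$. This follows by induction on $k$. By the symmetry in $\g$ we recover the standard relations
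\begin{equation}\label{AC}
A_n(u)\Phi_\g=\prod_j(u-\g_j)\,\Phi_\g,\qquad e^{y_n}A_{n-1}(\g_j)\Phi_\g=\Phi_{\g+e_j}.
\end{equation}
In particular, $H_A=-\sum\pd_{y_k}^2+2\sum e^{y_k-y_{k+1}}$ has eigenvalue $-\sum\g_j^2$ on $\Phi_\g$.

Call a function $F$ on $L_r$ \emph{rapidly decreasing} if $(1+\|\g\|)^NF\in L^2(ds)$ for all $N$. Call a measurable family $v_\g$, $\g\in L_r$, of vectors in a Hilbert space \emph{tempered} if $s(\g)\|v_\g\|^2$ is polynomially bounded. For such $F$ and $v$, the Bochner integral $\int Fv_\g\,ds$ converges by the Cauchy--Schwarz inequality. By Stirling's formula, $s(\g)\Gamma(\g;\bar\g)$ is polynomially bounded on $L_r$ for $r>0$. This is how temperedness is checked below.

\begin{lemma}\label{l1}
If $g\in C_c^\infty(\R^n)$, then $\tilde g$ is rapidly decreasing on every $L_r$. If $F$ is rapidly decreasing, then $\int F\,\Phi_{\pm\g}(y)\,ds$ converges absolutely and locally uniformly in $y$, together with all derivatives.
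\end{lemma}

\begin{proof}
We may take $r=0$. The first claim is the Plancherel theorem for $H_A^kg$. Now let $F$ be bounded, symmetric and compactly supported, and put $f=\int F\Phi_\g\,ds$. For $y$ in a compact set, a fixed derivative $\pd^m$ and large $k$, the interior elliptic estimate and the Sobolev inequality give
\[
|\pd^mf(y)|\le C(\|f\|+\|H_A^kf\|)\le C'\|(1+\|\g\|)^{2k}F\|.
\]
By duality, $\int|\pd^m\Phi_\g(y)|^2(1+\|\g\|)^{-4k}ds\le C'^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Hamiltonians}\label{s32}

We study the operator
\begin{equation}\label{H}
H=-\sum_{k=1}^n\pd_{x_k}^2+2\sum_{k=1}^{n-1}e^{x_k-x_{k+1}}+V
\end{equation}
in $L^2(X,dx)$ in two cases. Terms containing $x_0$ or $y_0$ are omitted when $n=1$.

\smallskip
{\bf (M)} $X=\R^n$ and $V=\frac14e^{2x_n}+(b-\frac12)e^{x_n}$, where $b$ is any real number.

\smallskip
{\bf (PT)} $X=\{x\in\R^n: x_n>0\}$ and
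\[
V=2e^{x_{n-1}+x_n}+\frac{(a+b-1)^2-\frac14}{4\sinh^2(x_n/2)}-\frac{(a-b)^2-\frac14}{4\cosh^2(x_n/2)},
\]
where $a+b>0$, and either $a\ge b$ are real or $b=\bar a$.

\smallskip
In (PT) the second coupling takes every real value. The first takes every value $\ge-\frac14$, which by Hardy's inequality is exactly the range where $H$ is bounded below. The chain $C_n$ is (M) with $b=\frac12$. The even and odd parts of the chain $D_n$ are (PT) with $(a,b)=(\frac12,0)$ and $(1,\frac12)$.

\emph{In case {\rm(M)}, every Gamma function or linear factor that contains $a$ is to be omitted from the formulas below.} We put $P(u)=(u+a)(u+b)$ and fix a number $\ve$ with
\[
\max(0,-\Re b)<\ve<\Re a .
\]
In case (M) there is no upper bound on $\ve$.

We need two systems of coordinates $y,z$ and two gauge factors $J,G$. In case (M) they are $y=z=x$, $J=\exp(-e^{x_n}/2)$ and $G=1/J$. In case (PT) they are
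\begin{equation}\label{coord}
\begin{gathered}
y_k=z_k=x_k+\ln4\quad(k<n),\qquad e^{-y_n}=\cosh^2\frac{x_n}2,\qquad e^{-z_n}=\sinh^2\frac{x_n}2,\\
J=\tanh^{a+b-1/2}\frac{x_n}2,\qquad G=\tanh^{b-a-1/2}\frac{x_n}2 .
\end{gathered}
\end{equation}
Put $\chi_\g(x)=J\,\Phi_\g(y)$. Let $\cD$ be the space of functions $J\,g(y)$ on $X$ with $g\in C_c^\infty(\R^n)$. It contains $C_c^\infty(X)$, and in case (PT) it prescribes the behaviour $x_n^{a+b-1/2}$ at the wall.

In the coordinates $y$, define
\[
C_0(u)=e^{y_n}A_{n-1}(u),\qquad C_1(u)=uC_0(u)-e^{y_n}A_n(u),\qquad C_2(u)=uC_1(u)-e^{y_n}\pd_{y_n}A_n(u).
\]
These are polynomials in $u$ of degree $n-1$, with leading coefficients $e^{y_n}$, $e^{y_n}\pd_{y_n}$ and $e^{y_n}\pd_{y_n}^2-e^{y_{n-1}}$. Lagrange interpolation in \eqref{AC} gives, first for $p=0$ and then successively for $p=1,2$,
\[
C_p(u)\Phi_\g=\sum_j\g_j^{\,p}\prod_{k\ne j}\frac{u-\g_k}{\g_j-\g_k}\;\Phi_{\g+e_j}.
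\]
Let $C(u)$ be the combination of the $C_p(u)$ with the coefficients of the polynomial $P$, and set
\[
\cH(u)=(-1)^nJ\Big(A_n(u)A_n(-u)+\frac{C(u)A_n(-u)-C(-u)A_n(u)}{2u}\Big)J^{-1}
=u^{2n}+\sum_{k=1}^nH_ku^{2n-2k}.
\]
The operators $H_k$ have real coefficients and preserve $\cD$. By construction,
\begin{equation}\label{Hchi}
\cH(u)\chi_\g=\prod_j(u^2-\g_j^2)\,\chi_\g+\sum_jP(\g_j)\prod_{k\ne j}\frac{u^2-\g_k^2}{\g_j-\g_k}\;\chi_{\g+e_j}.
\end{equation}

We have $H_1=H$. Indeed, $J^{-1}H_1J$ equals $H_A+e^{y_n}P(\pd_{y_n})$, with the extra term $-e^{y_{n-1}}$ in case (PT). In that case $2e^{y_{n-1}-y_n}-e^{y_{n-1}}=4e^{x_{n-1}}\cosh x_n$ and
\[
\pd_{y_n}^2-e^{y_n}P(\pd_{y_n})=\pd_{x_n}^2+\frac{2a+2b-1}{\sinh x_n}\,\pd_{x_n}-\frac{ab}{\cosh^2(x_n/2)} .
\]
In both cases, conjugation by $J$ removes the first order term and produces $V$.

\section{Wave functions}

\subsection{Spectral measure}

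For tuples $\la$ and $\alpha$ of any lengths put
\[
\kappa(\la,\alpha)=\frac{\prod_{i,j}\Gamma(\alpha_i\pm\la_j)}{\prod_{i<k}\Gamma(\alpha_i+\alpha_k)} .
\]
For $\la,\g\in\C^n$ put $K_\g(\la)=\kappa(\la,\g)/\prod_j\Gamma(a+\g_j)\Gamma(b+\g_j)$ and
\begin{equation}\label{mu}
\mu(\la)=\prod_{j<k}\frac1{\Gamma(\pm\la_j\pm\la_k)}=\prod_{j<k}\frac{(\la_j^2-\la_k^2)(\sin^2\pi\la_j-\sin^2\pi\la_k)}{\pi^2}.
\end{equation}
Define a positive measure $\omega$ in one variable by
\begin{equation}\label{om}
\begin{split}
\int h\,d\omega={}&\frac1{2\pi}\int_0^\infty h(ip)\,\frac{\Gamma(a\pm ip)\Gamma(b\pm ip)}{\Gamma(\pm2ip)}\,dp\\
&+\sum_{0\le k<-b}\frac{-2(b+k)\,\Gamma(a+b+k)\,\Gamma(a-b-k)}{k!\;\Gamma(1-2b-k)}\;h(-b-k).
\end{split}
\end{equation}
The sum over integers $k$ is present only for real $b<0$. The spectral measure is
\[
d\rho(\la)=\frac1{n!}\,\mu(\la)\prod_{j=1}^nd\omega(\la_j).
\]
By \eqref{mu} it is positive, and $\mu$ vanishes when two of the $\la_j$ are atoms of $\omega$. So at most one particle is bound. The support of $\rho$ lies in the tube $|\Re\la_j|<\ve$. We write $L^2_{\rm sym}(\rho)$ for the space of symmetric square integrable functions.

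The quotient $K_{\g+e_j}/K_\g$ equals $\prod_i(\g_j^2-\la_i^2)\big/\big(P(\g_j)\prod_{k\ne j}(\g_j+\g_k)\big)$. Hence Lagrange interpolation in $u^2$ gives the counterpart of \eqref{Hchi}:
\begin{equation}\label{HK}
\prod_j(u^2-\la_j^2)\,K_\g=\prod_j(u^2-\g_j^2)\,K_\g+\sum_jP(\g_j)\prod_{k\ne j}\frac{u^2-\g_k^2}{\g_j-\g_k}\;K_{\g+e_j}.
\end{equation}

The next three lemmas are proved in Appendix \ref{appB}.

\begin{lemma}\label{l2}
If all $\Re\g_j,\Re\g_j'\ge\ve$, then $\int K_\g K_{\g'}\,d\rho=\int_X\chi_\g\chi_{\g'}\,dx$.
\end{lemma}

\begin{lemma}\label{l3}
The functions $K_\g$ with $\Re\g_j\ge\ve$ span a dense subspace of $L^2_{\rm sym}(\rho)$.
\end{lemma}

\begin{lemma}[\cite{DM}]\label{l4}
If $\la\in\C^n$, $\alpha\in\C^{n+1}$ and $|\Re\la_j|<\ve<\Re\alpha_i$, then
\[
\int_{L_\ve}\kappa(\la,\nu)\,\Gamma(\alpha;-\nu)\,ds(\nu)=\kappa(\la,\alpha).
\]
\end{lemma}

\subsection{Integral formula}

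For $|\Re\la_j|<\ve$ define
\begin{equation}\label{MB}
\Psi_\la(x)=\frac{G(x)\,I_\la(z)}{\prod_j\Gamma(a\pm\la_j)},\qquad
I_\la(z)=\int_{L_\ve}\frac{\prod_{i,j}\Gamma(\nu_j\pm\la_i)}{\prod_{j<k}\Gamma(\nu_j+\nu_k)}\prod_j\frac{\Gamma(a-\nu_j)}{\Gamma(b+\nu_j)}\;\Phi_{-\nu}(z)\,ds(\nu).
\end{equation}
In case (M) with $b>0$ this is the integral of \cite{BDK2}.

Let $F_\la(\nu)$ denote the product of Gamma functions in \eqref{MB}, and let $p=\Im\nu$. We have
\[
\sum_{j<k}\big(|p_j+p_k|+|p_j-p_k|\big)\le2(n-1)\sum_j|p_j|.
\]
So by Stirling's formula, $|F_\la|\,s^{1/2}$ is at most a polynomial times $e^{-\frac\pi2\sum|p_j|}$, locally uniformly in $\la$. By Lemma \ref{l1}, the integral converges absolutely, and $\Psi_\la(x)$ is smooth in $x\in X$ and holomorphic in $\la$. It is invariant under signed permutations of $\la$.

\begin{theorem}\label{t2}
In cases {\rm(M)} and {\rm(PT)} the following statements hold.

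{\rm(i)} The operators $H_1=H,H_2,\dots,H_n$ commute, and
\[
\cH(u)\Psi_\la=\prod_j(u^2-\la_j^2)\,\Psi_\la,\qquad\text{in particular}\qquad H\Psi_\la=-\sum_j\la_j^2\;\Psi_\la .
\]

{\rm(ii)} The transform $(Uf)(\la)=\int_Xf\,\Psi_\la\,dx$, $f\in\cD$, extends to a unitary operator from $L^2(X)$ onto $L^2_{\rm sym}(\rho)$. The function $\Psi_\la$ is real for $\la$ in the support of $\rho$, and $U^{-1}F=\int F(\la)\Psi_\la\,d\rho(\la)$ for compactly supported $F$.

{\rm(iii)} $U\cH(u)f=\prod_j(u^2-\la_j^2)\,Uf$ for $f\in\cD$, and $U\chi_\g=K_\g$ for $\Re\g_j\ge\ve$.
\end{theorem}

\subsection{Toda equations and completeness}

We now prove Theorem \ref{t2}. Throughout, $f=Jg(y)\in\cD$ and $r\ge\ve$.

\smallskip
{\it Step 1: the unitary operator.} The measure $J^2dx$ equals $e^{-e^{y_n}}dy$ in case (M), and $(1-e^{y_n})^{a+b-1}dy$ on $y_n<0$ in case (PT). By \eqref{st2}, the family $\chi_\g$, $\g\in L_r$, is tempered in $L^2(X)$. Lemma \ref{l1} and the $GL_n$ inversion formula give
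\begin{equation}\label{sup}
f=\int_{L_r}\tilde g(\g)\,\chi_\g\,ds(\g),
\end{equation}
both pointwise with all derivatives and as a Bochner integral. Thus the $\chi_\g$ span a dense subspace.

We have $\overline{\chi_\g}=\chi_{\bar\g}$, and $\overline{K_\g}=K_{\bar\g}$ on the support of $\rho$. So by Lemmas \ref{l2} and \ref{l3} there is a unique unitary operator $U$ from $L^2(X)$ onto $L^2_{\rm sym}(\rho)$ with $U\chi_\g=K_\g$. It commutes with complex conjugation, and for $\rho$-almost every $\la$
\begin{equation}\label{Uf}
(Uf)(\la)=\int_{L_r}\tilde g(\g)\,K_\g(\la)\,ds(\g).
\end{equation}

{\it Step 2: diagonalization.} The family $\chi_{\g+e_j}/\prod_{k\ne j}(\g_j-\g_k)$ is also tempered, because $s(\g)$ has a double zero at $\g_j=\g_k$. Apply $\cH(u)$ to \eqref{sup} pointwise. By \eqref{Hchi} the result is again a Bochner integral. Now apply $U$ and use \eqref{HK} and \eqref{Uf}. This gives
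\begin{equation}\label{diag}
U\cH(u)f=\prod_j(u^2-\la_j^2)\,Uf .
\end{equation}
Hence the $H_k$ commute and are symmetric on $\cD$.

\smallskip
{\it Step 3: the kernel.} We show that for every $\la$ in the tube
\begin{equation}\label{ker}
\int_Xf\,\Psi_\la\,dx=\int_{L_r}\tilde g(\g)\,K_\g(\la)\,ds(\g).
\end{equation}
In case (M) take $r=\ve$. Since $f\Psi_\la=gI_\la$, this is Fubini's theorem.

In case (PT) take $r>\ve$. By the $GL_n$ Plancherel theorem, $e^{\ve\ul z}I_\la\in L^2(dz)$ and
\begin{equation}\label{pars}
\int T\,I_\la\,dz=\int_{L_\ve}\tilde T\,F_\la\,ds\qquad\text{for }T\in L^2(e^{-2\ve\ul z}dz).
\end{equation}
By \eqref{coord}, $JG\,dx=(1+e^{z_n})^{-b}dz$. Put $T_\g(z)=(1+e^{z_n})^{-b}\Phi_\g(y)$. Changing variables from $z$ to $y$, we get
\[
\int|T_\g|^2e^{-2\ve\ul z}dz=\int_{y_n<0}(1-e^{y_n})^{2\Re b+2\ve-1}|\Phi_{\g-\ve}(y)|^2dy .
\]
So by \eqref{st2} the family $T_\g$ is tempered in $L^2(e^{-2\ve\ul z}dz)$.

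To compute $\tilde T_\g$, note that $e^{-y_n}=e^{-z_n}+1$ implies
\[
Q_b(y,t)=(1+e^{z_n})^{b}\,Q_b(z,t)\,e^{-e^{t_n}} .
\]
The first formula in \eqref{bax} therefore becomes
\[
\prod_j\Gamma(b+\g_j)\;T_\g(z)=\int Q_b(z,t)\,e^{-e^{t_n}}\Phi_\g(t)\,dt .
\]
Integrate against $\Phi_{-\nu}(z)$, $\nu\in L_\ve$. The double integral converges absolutely, since $-\Re b<\ve<r$. The second formula in \eqref{bax} and the first in \eqref{st2} give
\[
\tilde T_\g(\nu)=\Gamma(\g;-\nu)\prod_j\frac{\Gamma(b+\nu_j)}{\Gamma(b+\g_j)} .
\]
Now \eqref{pars} and Lemma \ref{l4} with $\alpha=(\g,a)$ yield
\[
\int T_\g\,I_\la\,dz=\frac{\kappa(\la,(\g,a))}{\prod_j\Gamma(b+\g_j)}=K_\g(\la)\prod_j\Gamma(a\pm\la_j).
\]
Finally, $(1+e^{z_n})^{-b}g(y)=\int\tilde g(\g)T_\g\,ds$ is a Bochner integral in $L^2(e^{-2\ve\ul z}dz)$. Pairing it with $I_\la$ proves \eqref{ker}. The left side of \eqref{ker} converges absolutely and, by \eqref{pars}, is holomorphic in $\la$.

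\smallskip
{\it Step 4: conclusion.} By \eqref{Uf} and \eqref{ker}, $U$ has kernel $\Psi_\la$. The kernel is real on the support of $\rho$ because $U$ commutes with conjugation, and $U^{-1}=U^*$. This proves (ii) and (iii).

Both sides of \eqref{diag} are holomorphic in $\la$, so \eqref{diag} holds in the whole tube. The operators $H_k$ are real and symmetric, so they coincide with their formal transposes. Taking $f\in C_c^\infty(X)$ in \eqref{diag} gives (i). \hfill$\Box$

\medskip\noindent{\bf Remark 1.} The operator $U$ does not depend on $\ve$, hence neither does $\Psi_\la$. Suppose $\Re b>0$ and $\ve<\Re b$. Then $a$ and $b$ may be interchanged in Step 3, which gives
\begin{equation}\label{MB2}
\Psi_\la=\frac{G^*I^*_\la(z)}{\prod_j\Gamma(b\pm\la_j)},
\end{equation}
where the star denotes this interchange. In case (M) one takes $G^*=J$ and $T_\g=e^{-e^{z_n}}\Phi_\g$, so that $\tilde T_\g(\nu)=\Gamma(\g;-\nu)$ by \eqref{st2}. The rest of the argument is unchanged, and \eqref{MB2} is then the second formula of \cite{BDK2}. In both cases $GG^*dx=dz$.

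\medskip\noindent{\bf Remark 2.} In case (M), replace $x$ by $x-\ln b$ and let $b\to+\infty$. Then $V\to e^{x_n}$, which is the $B_n$ chain. The ratio $|\Gamma(b+\ve)/\Gamma(b+\ve+ip)|$ decreases in $b$. So by dominated convergence, $\Gamma(b)^n\Psi_\la(x-\ln b)$ tends with all derivatives to $\int\kappa(\la,\nu)\Phi_{-\nu}(x)\,ds(\nu)$. This is the $B_n$ wave function of \cite{IS,GKhL}.

\subsection{The $D_n$ chain}

Let $n\ge2$, and let $H$ be the operator \eqref{H} on all of $\R^n$ with $V=2e^{x_{n-1}+x_n}$. Let $W$ be the Weyl group of $D_n$. For each $W$-invariant polynomial $q$ there is a differential operator $D_q$ that commutes with $H$, has coefficients polynomial in the exponentials of the simple roots, and has constant term $q(\pd)$; see \cite{K,E}. For $x_n\ne0$ and $|\Re\la_j|<\ve<\frac12$ put
\begin{equation}\label{Dn}
\begin{split}
\Psi^D_\la(x)=\frac12\Big|\coth\frac{x_n}2\Big|\int_{L_\ve}&\frac{\prod_{i,j}\Gamma(\nu_j\pm\la_i)}{\prod_{j\le k}\Gamma(\nu_j+\nu_k)}
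\bigg(\prod_j\frac{\cos\pi\la_j}{\cos\pi\nu_j}-(-1)^n\sgn x_n\prod_j\frac{\sin\pi\la_j}{\sin\pi\nu_j}\bigg)\\
&\times\Phi_{-\nu}\Big(x_1,\dots,x_{n-1},-\ln\big(4\sinh^2\tfrac{x_n}2\big)\Big)\,ds(\nu).
\end{split}
\end{equation}

\begin{theorem}\label{t3}
The function $\Psi^D_\la$ extends real analytically to $\R^n$, and $D_q\Psi_\la^D=q(\la)\Psi^D_\la$ for all $q$. The transform $f\mapsto\int f\,\Psi^D_\la\,dx$ is unitary from $L^2(\R^n)$ onto the $W$-invariant functions on $(i\R)^n$ that are square integrable with respect to
\[
\frac{\mu(\la)}{2^{n-1}n!}\prod_j\frac{d\la_j}{2\pi i}.
\]
\end{theorem}

\begin{proof}
Mark the objects of case (PT) by $+$ for $(a,b)=(\frac12,0)$ and by $-$ for $(a,b)=(1,\frac12)$. Extend $\Psi^+$ evenly and $\Psi^-$ oddly in $x_n$. The reflection and duplication formulas for $\Gamma$ give
\begin{gather}
\Psi^D_\la=2^{n-1}\pi^{n/2}\big(\Psi^+_\la+(-1)^{n-1}\la_1\cdots\la_n\Psi^-_\la\big),\label{Dpm}\\
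d\omega^+=2\,dp,\qquad d\omega^-=2p^2dp .\notag
\end{gather}
Split $f$ into its even and odd parts in $x_n$. Likewise, split a $W$-invariant function as $F^++\la_1\cdots\la_nF^-$ with $F^\pm$ even in each $\la_j$. Unitarity then follows from Theorem \ref{t2}(ii).

We have $J^+=1$ and $J^-=\tanh(x_n/2)$. By Whitney's theorem, a smooth even function of $x_n$ is a smooth function of $x_n^2$, hence of $y_n$. So $\cD^+$ and $\cD^-$ are the restrictions of the even and odd functions in $C_c^\infty(\R^n)$. By \eqref{diag} and \eqref{ker}, pairing with the even or odd part of a test function makes $\Psi^\pm_\la$ a distributional eigenfunction of $H$ on all of $\R^n$. By elliptic regularity it is real analytic. It therefore suffices to check the remaining equations for $x_n>0$.

In this half-space the coefficients of $H_k^\pm$ and $D_q$ are convergent power series in
\[
e^{x_1-x_2},\ \dots,\ e^{x_{n-2}-x_{n-1}},\ e^{x_{n-1}+x_n},\ e^{-x_n}.
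\]
An operator of this kind that commutes with $H$ is determined by its constant term. Indeed, a lowest nonzero term $e^{(\theta,x)}q_\theta(\pd)$ must commute with the Laplacian, which forces $\theta=0$. The constant term of $\cH^\pm(u)$ is $\prod_k(u^2-\pd_{x_k}^2)$. Hence $H_k^+=H_k^-$ is the corresponding $D_q$, and Theorem \ref{t2}(i) settles all $q$ that are even in each variable.

It remains to treat $q=\la_1\cdots\la_n$. Consider
\[
\Pi=(-1)^{n-1}\tanh\frac{x_n}2\;A_n(0)=(-1)^{n-1}\big(\pd_{x_n}A_{n-1}(0)+2e^{x_{n-1}}\sinh x_n\;A_{n-2}(0)\big).
\]
By \eqref{AC}, $\Pi\chi^+_\g=-\g_1\cdots\g_n\chi_\g^-$. Also $K_\g^+=\g_1\cdots\g_nK^-_\g$. So \eqref{sup} gives $U^-\Pi f=-U^+f$ for $f\in\cD^+$. Thus $\Pi$ commutes with $H$. Its constant term is $\pd_{x_1}\cdots\pd_{x_n}$, so $\Pi=D_q$ and $\Pi^2=(-1)^nH_n$.

Each monomial of $\Pi$ is a product of derivatives and exponentials in disjoint variables, and the number of derivatives has the parity of $n$. So the transpose of $\Pi$ is $(-1)^n\Pi$, and the relation $U^-\Pi=-U^+$ reads $\Pi\Psi^-_\la=(-1)^{n-1}\Psi^+_\la$. Applying $\Pi$ once more gives $\Pi\Psi^+_\la=(-1)^{n-1}\prod_j\la_j^2\,\Psi^-_\la$. By \eqref{Dpm}, $\Pi\Psi^D_\la=\la_1\cdots\la_n\Psi_\la^D$.
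\end{proof}

\subsection{Iterative procedure}

The next formula adds one particle at the free end and keeps the boundary parameters. In case (M) it is a recursion of the kind asked for in \cite{BDK2}. Primed tuples have $n-1$ entries, and $x'=(x_2,\dots,x_n)$.

\begin{theorem}\label{t4}
Let $n\ge2$ and $|\Re\la_j|<\ve<\Re b$. For every $x_1$ the function $\Psi_\la(x_1,x')$ is square integrable in $x'$, and in the $L^2$ sense
\[
\Psi_\la(x_1,x')=\int\Lambda(\la,\la'|x_1)\,\Psi_{\la'}(x')\,d\rho(\la').
\]
The kernel is the absolutely convergent integral over $\Re\nu_j=\Re\nu'_k=\ve$
\begin{equation*}
\begin{split}
\Lambda(\la,\la'|x_1)=\iint&\frac{\kappa(\la,\nu)\,\Gamma(\nu;\nu')\,\kappa(\la',\nu')}{\prod_j\Gamma(a\pm\la_j)\prod_k\Gamma(b\pm\la'_k)}\\
&\times\prod_j\frac{\Gamma(a-\nu_j)}{\Gamma(b+\nu_j)}\prod_k\frac{\Gamma(b-\nu'_k)}{\Gamma(a+\nu_k')}\;e^{-(\ul\nu+\ul\nu')z_1}\,ds(\nu)\,ds(\nu').
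\end{split}
\end{equation*}
\end{theorem}

\begin{proof}
By the reflection rule and the first formula in \eqref{st}, the family $\Phi_{-\nu}(z_1,\cdot)$, $\nu\in L_\ve$, is tempered in $L^2(e^{-2r\ul z'}dz')$ for every $r\ge0$. So the integrals for $I_\la(z_1,\cdot)$ and $I^*_\la(z_1,\cdot)$ converge in these spaces. By Remark 1, $|\Psi_\la|^2dx'$ is a constant multiple of $|I_\la I_\la^*|\,dz'$. The case $r=0$ therefore gives square integrability.

Next, $\Psi_\la\Psi_{\la'}\,dx'$ equals $I_\la I^*_{\la'}\,dz'$ divided by $\prod_j\Gamma(a\pm\la_j)\prod_k\Gamma(b\pm\la'_k)$. This is integrable, by the case $r=\ve$. By the reflection rule and the second formula in \eqref{st}, the $GL_{n-1}$ transform of $\Phi_{-\nu}(z_1,\cdot)$ at $\nu'$ is $\Gamma(\nu;\nu')e^{-(\ul\nu+\ul\nu')z_1}$. So \eqref{pars} for $I^*_{\la'}$ gives $\int\Psi_\la\Psi_{\la'}\,dx'=\Lambda$. The double integral converges absolutely by the Cauchy--Schwarz inequality in $\nu'$ and the same temperedness. It remains to apply Theorem \ref{t2}(ii) in rank $n-1$.
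\end{proof}

\section{Examples}

$\mathbf{n=1}$. In case (PT), formula \eqref{MB} is the Barnes integral for the Jacobi function:
\[
\Psi_\la(x)=\frac{\sinh^{a+b-1/2}\frac x2\;\cosh^{a-b+1/2}\frac x2}{\Gamma(a+b)}\;
{}_2F_1\Big(a+\la,a-\la;a+b;-\sinh^2\frac x2\Big).
\]
Here $\omega$ is the Plancherel measure of the Jacobi transform. Formula \eqref{Dn} gives $e^{\la x}$.

\smallskip\noindent
$\mathbf{n=2}$. The $GL_2$ function is a Macdonald function,
\[
\Phi_{-\nu}(z)=2e^{-(\nu_1+\nu_2)(z_1+z_2)/2}\,\mathrm{K}_{\nu_1-\nu_2}\big(2e^{(z_1-z_2)/2}\big),
\]
so \eqref{MB} and \eqref{Dn} are double integrals. The Whittaker vector of $so(4)$ is
\[
w={}_2F_1(a_1+m_{2,1},\,a_1-m_{2,1};\,a_1+a_2;\,\zeta)\;w^0 .
\]

\appendix

\section{Proof of Theorem \ref{t1}}\label{appA}

We use the abbreviations \eqref{rows}. Parts 1 and 2 extend the calculation of \cite{GKhL} from $w^0$ to its multiples.

\smallskip
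{\it 1. The Cartan elements.} For $v=\pm\xi_s$, let $S_v$ be the shift $\xi_s\to\xi_s\pm1$. Put
\[
R_k(v)=\frac{\prod_r(v+\frac12-\beta_r)\prod_r(v+\frac12+\nu_r)}{(v+\frac12)\prod_s(v^2-\xi_s^2)} .
\]
By $\Gamma(t+1)=t\Gamma(t)$, the three kinds of terms in \eqref{ZS2} multiply $w^0$ by $-i\Res R_k$ at $\xi_s$, $-\xi_s$ and $-\frac12$ respectively. The sum of all residues of $R_k$ is $-\ell_{k+1}$, where $\ell_{k+1}=\ul\beta-\ul\nu-k$. Hence for any function $f$ of the array,
\begin{equation}\label{A1}
h_{k+1}(fw^0)=\Big(\ell_{k+1}f-\sum_{v=\pm\xi_s}\Res_vR_k\cdot(S_vf-f)\Big)w^0 .
\end{equation}

{\it 2. The operators $E_k$.} We claim that if $p$ does not depend on the row $\eta$, then
\begin{equation}\label{A2}
E_k(p\,w^0)=\sum_j\frac{\prod_r(\nu_j-\alpha_r-1)}{\prod_{r\ne j}(\nu_j-\nu_r)}\;p(\nu-e_j)\,w^0 .
\end{equation}
Write \eqref{ZS1} as $\sum P_j^\ve$, so that $(-1)^kE_k=\sum(P_j^\ve-[P_j^\ve,h_k])$. Put $r_j^\ve=P_j^\ve w^0/w^0$. The operator $h_k$ commutes with $p$. By \eqref{A1}, the term $(j,\ve)$ sends $p\,w^0$ to $p(\nu+\ve e_j)\,w^0$ times
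\begin{equation}\label{A3}
(1-\ve)\,r_j^\ve-\sum_{v=\pm\eta_s}\Res_vR_{k-1}\cdot(S_vr_j^\ve-r_j^\ve).
\end{equation}
The function $r_j^+$ does not depend on $\eta$, so \eqref{A3} vanishes for $\ve=1$. For $\ve=-1$ put $t=\nu_j-\frac12$. Then
\[
r_j^-=\frac{(-1)^k\prod_s(t^2-\eta_s^2)}{2\prod_{r\ne j}(\nu_j-\nu_r)(\nu_j+\nu_r-1)},\qquad
\frac{S_vr_j^-}{r_j^-}-1=\frac{2v+1}{v^2-t^2}.
\]
The function $R_{k-1}(v)(2v+1)/(v^2-t^2)$ behaves as $2/v$ at infinity. Its only pole besides the $\pm\eta_s$ is $v=-t$. So \eqref{A3} equals $r_j^-$ times the residue at $-t$, and that residue is
\[
\frac{2\prod_{r\ne j}(\nu_j+\nu_r-1)\prod_r(\nu_j-\alpha_r-1)}{\prod_s(t^2-\eta_s^2)} .
\]
This proves \eqref{A2}.

\smallskip
{\it 3. Reduction to a difference equation.} Let $f$ depend only on $\xi$ and $\beta$. Lagrange interpolation in \eqref{A2} gives $E_k(fw^0)=fw^0$ and $(E_k-1)(\ell_{k+1}fw^0)=fw^0$. It also gives
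\[
(E_k-1)\Big(\prod_r\big(v+\tfrac12+\nu_r\big)\,w^0\Big)=-q(v)\,w^0,\qquad q(v)=\prod_{r=1}^{k-1}\big(v+\tfrac32+\alpha_r\big).
\]
Since $E_k'(fw^0)=(E_k-1)h_{k+1}(fw^0)$, formula \eqref{A1} yields $E'_k(fw^0)=(f+Df)\,w^0$, where
\[
Df=\sum_{v=\pm\xi_s}\Res_v\frac{q(v)\prod_r(v+\frac12-\beta_r)}{(v+\frac12)\prod_s(v^2-\xi_s^2)}\cdot(S_vf-f).
\]
For $k<n-1$ the operators $E_k$ and $E_k'$ commute with $f_\zeta$, and $D1=0$. Hence $F_kw=w$. It remains to show that $Df_\zeta=-2\zeta f_\zeta$ for $k=n-1$.

\smallskip
{\it 4. The series.} Let $k=n-1$ and $t_j=a_j+l_j$, with $i,j\le k$. The quotient $D\varphi_l/\varphi_l$ is the sum of the residues at $v=\pm\xi_s$ of
\[
\frac{q(v)(v+a_n)}{(v+\frac12)\prod_s(v^2-\xi_s^2)}\bigg(\prod_j\frac{(v+t_j)(v+1-a_j)}{v+1-t_j}-\prod_j(v+a_j)\bigg).
\]
This function is regular at $v=-\frac12$ and is $O(v^{-2})$ at infinity. Its other poles are $v=t_j-1$. Therefore
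\[
D\varphi_l=-2\sum_jq(t_j-1)\,(t_j-1+a_n)\prod_i(t_j-a_i)\prod_{i\ne j}\frac{t_i+t_j-1}{t_j-t_i}\;\varphi_{l-e_j},
\]
where the terms with $l_j=0$ vanish. By the definition of $c_l$, this can be written as
\[
c_l\,D\varphi_l=-2\sum_{j:\,l_j>0}\frac{q(t_j-1)}{\prod_{i\ne j}(t_j-1-t_i)}\;c_{l-e_j}\varphi_{l-e_j}.
\]
Multiply by $\zeta^{\ul l}$, sum over $l$ and shift the summation index. Since $q$ is monic of degree $k-1$, we have $\sum_jq(t_j)/\prod_{i\ne j}(t_j-t_i)=1$. Hence $Df_\zeta=-2\zeta f_\zeta$.

These rearrangements are legitimate for $|\zeta|<1$. Indeed, locally uniformly in $\xi$, the product $|c_l\varphi_l|$ is at most a polynomial in $l$ times $\prod_j(l_j!)^{k-1}/\prod_{i<j}(l_i+l_j)!\le1$. Finally, $f_\zeta(a_1,\dots,a_k)=1$, so $f_\zeta\neq0$. \hfill$\Box$

\section{Proofs of Lemmas \ref{l2}--\ref{l4}}\label{appB}

Let $d\rho_0=\frac1{n!}\mu(\la)\prod_jdp_j/(2\pi\,\Gamma(\pm2\la_j))$, where $\la=ip$ and $p\in\R_{>0}^n$. We use Gustafson's integrals \cite{G}. For $\alpha\in\C^N$ with positive real parts,
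\begin{equation}\label{GC}
\int\kappa(\la,\alpha)\,d\rho_0(\la)=\begin{cases}1/\Gamma(\ul\alpha),&N=2n+2,\\ 1,&N=2n+1.\end{cases}
\end{equation}
The second line is the limit $\alpha_{2n+2}\to+\infty$ of the first. For $\alpha,\beta\in\C^{n+1}$ with $-\Re\beta_i<\ve<\Re\alpha_i$,
\begin{equation}\label{GA}
\int_{L_\ve}\Gamma(\alpha;-\nu)\,\Gamma(\beta;\nu)\,ds(\nu)=\frac{\Gamma(\alpha;\beta)}{\Gamma(\ul\alpha+\ul\beta)} .
\end{equation}
Note also that $\kappa(\la,\alpha)\kappa(\la,\beta)=\Gamma(\alpha;\beta)\,\kappa(\la,(\alpha,\beta))$.

By Stirling's formula and \eqref{mu}, the density of $K_\g K_{\g'}\,d\rho$ is at most a polynomial times $e^{-\pi\sum|\la_j|}$. The same bound holds for each term of the expansion of \eqref{mu} into products of even entire functions of one variable.

\begin{proof}[Proof of Lemma \ref{l2}]
For $\Re b>0$ we have
\[
K_\g K_{\g'}\,d\rho=\Gamma(a+b)\,\Gamma(\g;\g')\,\kappa(\la,(\g,\g',a,b))\,d\rho_0 ,
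\]
where in case (M) the entry $a$ is omitted as well. So \eqref{GC} gives the values \eqref{st2}, with $c=a+b$ in case (PT).

For $b\le0$ we keep $a$ fixed and continue in $b$. Expand $\mu$ as above. Then $\int K_\g K_{\g'}d\rho$ becomes an explicit Gamma factor times a polynomial in one-dimensional integrals $\int h\,d\omega$. Here $h$ is even, holomorphic for $|\Re\la|<\ve$, and independent of $b$.

For $2b\notin\Z_{\le0}$ the residue theorem gives
\[
\int h\,d\omega=\frac1{4\pi i}\int h(\la)\,\frac{\Gamma(a\pm\la)\Gamma(b\pm\la)}{\Gamma(\pm2\la)}\,d\la .
\]
The contour runs upwards in the strip, with the points $b+k$ on its right and $-b-k$ on its left, $k\ge0$. Indeed, the residues at $\pm(b+k)$ with $b+k<0$ produce exactly the atoms in \eqref{om}. The right side is holomorphic on the connected set $\{\Re b>-\ve,\ 2b\notin\Z_{\le0}\}$, so the identity persists there.

The excluded values follow by continuity. As $b$ approaches one of them, the density in \eqref{om} stays bounded near $p=0$, and the mass of an atom tends to $0$ when $b+k\to0$.
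\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Consider the span of the $K_\g$ with $\Re\g_j\ge\ve$ and $\g_j-\g_k\notin\Z$ for $j\ne k$. By \eqref{HK}, it is stable under multiplication by symmetric polynomials in the $\la_j^2$. Let $F\in L^2_{\rm sym}(\rho)$ be orthogonal to it, and fix one such real $\g$. The symmetric complex measure $d\tau=FK_\g\,d\rho$ then annihilates all polynomials in the $\la_j^2$. It has an exponential moment, by the Cauchy--Schwarz inequality and the bound above.

So $\int\prod_j\cosh(t_j\la_j)\,d\tau$ is holomorphic in $t$ near $\R^n$ and has zero Taylor series at the origin. Hence it vanishes on $\R^n$. In one variable, this transform is injective on finite measures on the support of $\omega$. The atoms are detected by their exponential growth in $t$, and the rest by uniqueness for the cosine transform. Applying this to each variable in turn gives $\tau=0$. Since $K_\g$ has no zeros on the support of $\rho$, we get $F=0$.
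\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
Both sides are holomorphic in $\la$, so it suffices to prove equality in $L^2_{\rm sym}(\rho)$ for case (M) with $b=1$. The right side belongs to this space by Stirling's formula. The left side is a Bochner integral there, because $\kappa(\cdot,\nu)$ is tempered by Lemma \ref{l2} and $\Gamma(\alpha;-\nu)$ is rapidly decreasing.

Put $\beta=(\g,1)$, so that $K_\g\,d\rho=\kappa(\la,\beta)\,d\rho_0$. Integrate both sides against this measure. By \eqref{GC}, the left side gives the left side of \eqref{GA}, and the right side gives the right side of \eqref{GA}. Lemma \ref{l3} completes the proof.
\end{proof}

\begin{thebibliography}{GKhL}\small

\bibitem[BDK1]{BDK1} N. Belousov, S. Derkachov, S. Khoroshkin, \emph{$BC$ Toda chain I: reflection operator and eigenfunctions}, arXiv:2603.16380.

\bibitem[BDK2]{BDK2} N. Belousov, S. Derkachov, S. Khoroshkin, \emph{$BC$ Toda chain II: symmetries. Dual picture}, arXiv:2603.16387.

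\bibitem[DE]{DE} J. F. van Diejen, E. Emsiz, \emph{Wave functions for quantum integrable particle systems via partial confluences of multivariate hypergeometric functions}, arXiv:2305.00791.

\bibitem[DKM]{DKM} S. Derkachov, K. Kozlowski, A. Manashov, \emph{Completeness of SoV representation for $SL(2,\R)$ spin chains}, SIGMA 17 (2021).

\bibitem[DM]{DM} S. Derkachov, A. Manashov, \emph{Spin chains and Gustafson's integrals}, J. Phys. A 50 (2017).

\bibitem[E]{E} P. Etingof, \emph{Whittaker functions on quantum groups and $q$-deformed Toda operators}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 9--26.

\bibitem[G]{G} R. A. Gustafson, \emph{Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and Lie algebras}, Trans. Amer. Math. Soc. 341 (1994), 69--119.

\bibitem[GKhL]{GKhL} A. Galiullin, S. Khoroshkin, M. Lyachko, \emph{Zhelobenko--Stern formulas and $B_n$ Toda wave functions}, Lett. Math. Phys. 114 (2024), 77; arXiv:2402.16120.

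\bibitem[GKL]{GKL} A. Gerasimov, S. Kharchev, D. Lebedev, \emph{Representation theory and quantum inverse scattering method: the open Toda chain and the hyperbolic Sutherland model}, Int. Math. Res. Not. 2004, no. 17, 823--854.

\bibitem[GLO1]{GLO1} A. Gerasimov, D. Lebedev, S. Oblezin, \emph{Baxter operator and Archimedean Hecke algebra}, Comm. Math. Phys. 284 (2008).

\bibitem[GLO2]{GLO2} A. Gerasimov, D. Lebedev, S. Oblezin, \emph{New integral representations of Whittaker functions for classical Lie groups}, arXiv:0705.2886.

\bibitem[I]{I} V. I. Inozemtsev, \emph{The finite Toda lattices}, Comm. Math. Phys. 121 (1989).

\bibitem[IS]{IS} N. Iorgov, V. Shadura, \emph{Wave functions of the Toda chain with boundary interaction}, arXiv:nlin/0411002.

\bibitem[K]{K} B. Kostant, \emph{Quantization and representation theory}, in: Representation Theory of Lie Groups, Cambridge Univ. Press, 1979.

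\bibitem[KJC]{KJC} V. Kuznetsov, M. J{\o}rgensen, P. Christiansen, \emph{New boundary conditions for integrable lattices}, J. Phys. A 28 (1995).

\bibitem[KK]{KK} S. Kharchev, S. Khoroshkin, \emph{Mellin--Barnes presentations for Whittaker wave functions}, arXiv:1907.00637.

\bibitem[KL]{KL} S. Kharchev, D. Lebedev, \emph{Integral representations for the eigenfunctions of quantum open and periodic Toda chains from QISM formalism}, arXiv:hep-th/0007040.

\bibitem[Koo]{Koo} T. H. Koornwinder, \emph{Special orthogonal polynomial systems mapped onto each other by the Fourier--Jacobi transform}, Lecture Notes in Math. 1171, Springer, 1985.

\bibitem[Koz]{Koz} K. K. Kozlowski, \emph{Unitarity of the SoV transform for the Toda chain}, Comm. Math. Phys. 334 (2015); arXiv:1306.4967.

\bibitem[OS]{OS} T. Oshima, N. Shimeno, \emph{Heckman--Opdam hypergeometric functions and their specializations}, RIMS K\^oky\^uroku Bessatsu B20 (2010).

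\bibitem[OSZ]{OSZ} N. O'Connell, T. Sepp\"al\"ainen, N. Zygouras, \emph{Geometric RSK correspondence, Whittaker functions and symmetrized random polymers}, Invent. Math. 197 (2014); arXiv:1210.5126.

\bibitem[Sk]{Sk} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988).

\bibitem[St1]{St1} E. Stade, \emph{Mellin transforms of $GL(n,\R)$ Whittaker functions}, Amer. J. Math. 123 (2001).

\bibitem[St2]{St2} E. Stade, \emph{Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002).

\bibitem[STS]{STS} M. Semenov-Tian-Shansky, \emph{Quantization of open Toda lattices}, in: Dynamical Systems VII, Encyclopaedia Math. Sci. 16, Springer, 1994.

\bibitem[W]{W} N. R. Wallach, \emph{Real Reductive Groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
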